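\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\one}{\mathbf 1}
\newcommand{\mal}{\mathrel{\leq_{\rm m}}}
\newcommand{\s}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\ch}{\textsf{\textup{CH}}}
\numberwithin{equation}{section}

\title{A short construction of a Shelah group}
\author{Claude}
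\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A group $G$ is $n$-Shelah if $X^n=G$ for all $X\subseteq G$ with $|X|=|G|$.
Po\'or and Rinot proved in $\zfc$ that the successor of any infinite regular cardinal is the size of a $10120$-Shelah group.

We give a short proof of their theorem, with $4431$ in place of $10120$.
It rests on textbook small cancellation theory and the splitting of stationary sets, and it uses neither walks on ordinals nor subadditive maps.
The construction works at every successor cardinal $\kappa$ satisfying $\kappa\nrightarrow[\kappa]^3_\kappa$,
so it also gives a $\zfc$ example of size $\aleph_{\omega+1}$.
\end{abstract}
\maketitle

\section{Introduction}
An infinite group is \emph{J\'onsson} if it is generated by each of its subsets of full size.
The first uncountable examples are due to Shelah \cite{She80}.
He also showed that if $2^\lambda=\lambda^+$, then there is an example of size $\lambda^+$ in which the generation takes a fixed number of multiplications and no inversions.

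\begin{definition}
For a positive integer $n$, a group $G$ is \emph{$n$-Shelah} if every $X\s G$ with $|X|=|G|$ satisfies $X^n=G$,
where $X^n=\{x_1\cdots x_n\mid x_1,\ldots,x_n\in X\}$.
\end{definition}

Since $X^{n+1}=X\cdot X^n$, an $n$-Shelah group is $m$-Shelah for all $m\ge n$.

Shelah's exponent was $6640$, and Banakh \cite{Ban22} lowered it to $36$ under the same hypothesis.
Working in $\zfc$, Corson, Ol'\v{s}anski\u{\i} and Varghese \cite{COV23} built a group of size $\aleph_1$ that is generated in boundedly many steps by each uncountable subset, with a bound that may depend on the subset.
A uniform bound in $\zfc$ was achieved by Po\'or and Rinot \cite{PR25}, who obtained a $10120$-Shelah group of size $\lambda^+$ for each infinite regular $\lambda$.
Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{mainthm}\label{thma}
If $\lambda$ is an infinite regular cardinal, then there is a torsion-free $4431$-Shelah group of size $\lambda^+$.
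\end{mainthm}

As in \cite{She80,Ban22,PR25}, the basic step is to pass from an amalgam $K*_HL$ to a small cancellation quotient,
in which a long word in some $a\in K\setminus H$ and $b\in L\setminus H$ takes a prescribed value.
The difficulty is that the prescriptions for different pairs $(a,b)$ may clash.
In \cite{PR25}, clashes are avoided by a careful selection of pairs.
This calls for a coherent system of double coset representatives, an amalgamation lemma that keeps track of double cosets,
and a strong coloring that interacts with a subadditive map.

Here we make no selection. Our word $\varrho$ has a tuple $\vec p$ of five parameters from $H$, and we impose
$$\varrho(ba,\vec p)=f(\vec p)\quad\text{for \emph{all} }a\in K\setminus H\text{ and }b\in L\setminus H.$$
If $H$ is malnormal in $L$, then a short stretch of such a relator determines $\vec p$ up to conjugation, so conjugation is the only source of clashes.
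We spend two of the parameters on eliminating it, by requiring them to form the least pair in their conjugacy class.
Nothing is lost, because the equation $X^n=G$ is unaffected by conjugating $X$.
The value $f(\vec p)$ is the color of the other three parameters, and the coloring of triples that we need has a proof of a few lines.

The regularity of $\lambda$ is used only to produce this coloring. Thus we also reach a case that is not treated in \cite{PR25}.

\begin{mainthm}\label{thmb}
If $\kappa$ is a successor of an infinite cardinal and $\kappa\nrightarrow[\kappa]^3_\kappa$, then there is a torsion-free $4431$-Shelah group of size $\kappa$.
In particular, there is one of size $\aleph_{\omega+1}$.
\end{mainthm}

Subadditive maps remain useful at limit cardinals. With their help, the same construction recovers the second theorem of Po\'or and Rinot.

\begin{mainthm}\label{thmc}
If $\kappa$ is regular and uncountable and $\square(\kappa)$ holds, then there is a torsion-free $4431$-Shelah group of size $\kappa$.
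\end{mainthm}

Let us specify what is borrowed.
The two-tier recursion through malnormal amalgams, the use of words with runs of increasing lengths,
and the way malnormality and torsion-freeness are passed to the quotient all go back to \cite{She80}.
Relators that are imposed for all $a\in K\setminus H$ at once, with the letters from $L$ held fixed, may be found in Banakh's elaboration \cite{Ban22} of the work of Shelah and Hesse.
The idea of realizing a strong coloring by one group word with an auxiliary variable is taken from \cite{COV23}.
There the auxiliary variable stands for one distinguished generator, whereas here it may be any product $ba$ as above, and this is what makes the bound uniform.
The filtrations of Subsection~\ref{limit} are those of \cite{PR25}.
We have not tried to optimize the exponent, and we do not revisit the topological applications in \cite{PR25}.

\subsection{Organization of this paper}
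Section~\ref{prelim} states the two classical facts about amalgams that we use.
Section~\ref{amalgam} contains the amalgamation lemma and its iteration along a filtration.
Section~\ref{interlude} supplies the coloring.
In Section~\ref{construction}, we build the group and deduce the three theorems.

\section{Preliminaries}\label{prelim}

\subsection{Notations and conventions}
We write $[X]^\mu$ for the family of subsets of $X$ of size $\mu$.
The relation $\kappa\nrightarrow[\kappa]^n_\kappa$ asserts that some $c:[\kappa]^n\to\kappa$ maps $[A]^n$ onto $\kappa$ for every $A\in[\kappa]^\kappa$.
The case $n=2$ implies the case $n=3$, by ignoring the largest element of a triple.

The identity of a group is $\one$. We put $g^h=h^{-1}gh$, and conjugate tuples coordinatewise.
A subgroup $H\le L$ is \emph{malnormal}, written $H\mal L$, if $h^x\notin H$ for all $h\in H\setminus\{\one\}$ and $x\in L\setminus H$.
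A \emph{filtration} of a group $\Gamma$ is a continuous, weakly increasing chain $\langle H_i\mid i\le\theta\rangle$ of subgroups,
where $\theta$ is a nonzero limit ordinal, $H_0=\{\one\}$ and $H_\theta=\Gamma$.

\subsection{Small cancellation theory}
Let $K$ and $L$ be groups whose intersection is a common subgroup $H$, and let $P=K*_HL$.
A \emph{letter} is an element of $(K\cup L)\setminus H$.
A \emph{word} of $P$ is a finite sequence of letters that alternates between $K$ and $L$. We use the same notation for a word and for its product.
Every element of $P\setminus H$ is the product of a word.

\begin{definition}
A word $u_1\cdots u_m$ is \emph{parallel} to a word $v_1\cdots v_m$, with \emph{multipliers} $h_0,\ldots,h_m\in H$, if $v_k=h_{k-1}^{-1}u_kh_k$ whenever $1\le k\le m$.
\end{definition}

Parallelism is an equivalence relation that passes to inverses and to corresponding subwords.
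Given the two words, any one multiplier determines all the others.

By Clause~(1) of the next fact, we may define the \emph{length} $|g|$ of $g\in P\setminus H$ as the length of a word representing it. Elements of $H$ have length $0$.
An element $g$ is \emph{cyclically reduced} if $|g|$ is even or equal to $1$.
It is \emph{weakly cyclically reduced} if $|g|\le1$ or $g$ is represented by a word $u_1\cdots u_m$ with $u_mu_1\notin H$.

\begin{fact}[normal form and conjugacy theorems, {\cite[\S IV.2]{LS77}}]\label{normal}\hfill
\begin{enumerate}
\item The product of a nonempty word is not in $H$.
Two words with the same product are parallel, with first and last multipliers equal to $\one$.
\item If $u$ is a nonempty word of even length, then every cyclically reduced conjugate of $u$ has the form $v^h$, where $v$ is a cyclic permutation of $u$ and $h\in H$.
\end{enumerate}
\end{fact}

A set $R$ of weakly cyclically reduced elements is \emph{symmetrized} if it contains all weakly cyclically reduced conjugates of its members and of their inverses.
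A product $uv$ is \emph{semi-reduced} if $|uv|\ge|u|+|v|-1$.
In this case, any word for $u$, with its last letter deleted, is an initial segment of a word for $uv$.
We call $u$ a \emph{piece} of $r\in R$ if there is $r'\in R\setminus\{r\}$ such that $r=uv$ and $r'=uv'$ for some $v,v'$, both products being semi-reduced.
The set $R$ satisfies $C'(\frac1{10})$ if, for every $r\in R$, we have $|r|>10$ and all pieces of $r$ have length less than $|r|/10$.

\begin{fact}[{\cite[Theorem~V.11.2]{LS77}}]\label{green}
Suppose that $R\s P$ is symmetrized and satisfies $C'(\frac1{10})$, and that $w\ne\one$ lies in the normal closure of $R$.
Then there are a cyclically reduced $r\in R$ and factorizations $w=usv$ and $r=st$ such that $|w|=|u|+|s|+|v|$, $|r|=|s|+|t|$, and $|s|>\frac7{10}|r|$.
\end{fact}

\section{An amalgam for all pairs}\label{amalgam}
This section contains all of the small cancellation arguments. We begin with the group word and with the functions that it will realize.

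\begin{definition}\label{rho}
For $\vec p=(p_1,\ldots,p_5)$, let
$$\varrho(z,\vec p)=\Big(\prod_{k=7}^{60}z^k\,(zp_1)(zp_2)(zp_3)(zp_4)(zp_5)\Big)\,z.$$
Here $z$ occurs $1809+270+1=2080$ times, and the parameters occur $270$ times in total.
Thus $\varrho(ba,\vec p)$ is a product of $4430$ factors from $\{b,a,p_1,\ldots,p_5\}$.
\end{definition}

\begin{definition}
A \emph{rigid operation} on a group $\Gamma$ is a partial function $f$ from $(\Gamma\setminus\{\one\})^5$ to $\Gamma\setminus\{\one\}$
such that $\vec p^{\,h}\notin\dom(f)$ for all $\vec p\in\dom(f)$ and $h\in\Gamma\setminus\{\one\}$.
\end{definition}

\begin{lemma}\label{amal}
Suppose that $H\le K$, $H\mal L$, $K\cap L=H$, and $f$ is a rigid operation on $H$.
Then $K$ and $L$ are subgroups of a group $M=\langle K\cup L\rangle$ such that:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\varrho(ba,\vec p)=f(\vec p)$ for all $b\in L\setminus H$, $a\in K\setminus H$ and $\vec p\in\dom(f)$;
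\item $K\mal M$;
\item $M$ is torsion-free, provided that $K$ and $L$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $P=K*_HL$. Given $\sigma=(b,a,\vec p)$ as in Clause~(A), let $\pi:\mathbb Z/2080\mathbb Z\to H$ enumerate the cyclic sequence
$$\underbrace{\one,\ldots,\one}_{7},p_1,\ldots,p_5,\ \underbrace{\one,\ldots,\one}_{8},p_1,\ldots,p_5,\ \ldots,\ \underbrace{\one,\ldots,\one}_{60},p_1,\ldots,p_5,f(\vec p)^{-1}.$$
We refer to the $54$ braced intervals of $\mathbb Z/2080\mathbb Z$ as the \emph{runs}. They do not depend on $\sigma$, and no two have the same length.
The gaps between them have length at most $6$ and contain no occurrence of $\one$.
So the runs are exactly the maximal intervals of constancy of $\pi$ that have length at least $7$.

The element $\varrho(ba,\vec p)f(\vec p)^{-1}$ is represented by the following word of length $4160$:
$$r_\sigma=b\cdot(a\pi(0))\cdot b\cdot(a\pi(1))\cdots b\cdot(a\pi(2079)).$$
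We think of $r_\sigma$ and $r_\sigma^{-1}$ as written on circles.
An \emph{arc} of such a word is a stretch of at most $4160$ consecutive letters, together with its location on the circle.

\begin{claim}\label{rigid}
Let $\eps,\eps'\in\{1,-1\}$, and suppose that an arc of $r_\sigma^{\eps}$ of length $402$ is parallel to an arc of $r_{\sigma'}^{\eps'}$.
Then $\eps=\eps'$, the arcs have the same location, and the multipliers extend around the circle.
That is, the cyclic permutations $v$ and $v'$ that begin with these arcs are parallel,
with multipliers $h_0,\ldots,h_{4160}$ that extend the given ones and satisfy $h_{4160}=h_0$. In particular, $v'=v^{h_0}$.
\end{claim}
\begin{proof}
Write $\sigma=(b,a,\vec p)$ and $\sigma'=(b',a',\vec p\,')$, and let $\pi,\pi'$ be the associated sequences.
By inverting both words, we may assume that $\eps=1$.
As one multiplier determines the rest, we may also drop a letter, so that the arcs have length $401$ and begin and end in $L$.
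The $K$-letters of the first arc are then $a\pi(j)$, for $j$ in an interval $I$ of length $200$.
The corresponding letters of the second are $(a'\pi'(\varphi(j)))^{\eps'}$, where $\varphi(j)=d+\eps'j$ for a constant $d$.

At every $L$-letter, the two adjacent multipliers $g,h\in H$ satisfy
\begin{equation}\label{eqb}(b')^{\eps'}=g^{-1}bh.\end{equation}
This equation has only one solution $(g,h)$ in $H$.
Indeed, if $(\tilde g,\tilde h)$ is a solution too, then $(\tilde gg^{-1})^b=\tilde hh^{-1}\in H$, so $H\mal L$ gives $\tilde g=g$ and $\tilde h=h$.
Hence the multipliers alternate between two fixed elements $g$ and $h$, and
\begin{equation}\label{eqa}(a'\pi'(\varphi(j)))^{\eps'}=h^{-1}a\pi(j)g\qquad(j\in I).\end{equation}
Consequently, for $j,k\in I$, we have $\pi(j)=\pi(k)$ iff $\pi'(\varphi(j))=\pi'(\varphi(k))$.

One of the first $66$ points of $I$ immediately precedes a run, and $66+60+6+60+1\le200$.
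So $I$ includes a run $A$, the next run $B$, the gap between them, and both outer neighbors.
By the previous paragraph, $\varphi[A]$ is a maximal interval of constancy of $\pi'$. It has the same length as $A$, so $\varphi[A]=A$. Likewise, $\varphi[B]=B$.
If $\eps'$ were $-1$, then $A$ would be the run that follows $B$, which is impossible as there are more than two runs.
Thus $\eps'=1$, and $\varphi[A]=A$ gives $d=0$.

Now \eqref{eqa} for $j\in A$ reads $a'=h^{-1}ag$.
Applying \eqref{eqa} in the gap between $A$ and $B$, we then get $\vec p\,'=\vec p^{\,g}$.
As $f$ is rigid, $g=\one$, and hence $\pi'=\pi$.
So \eqref{eqa} holds for all $j\in\mathbb Z/2080\mathbb Z$. Together with \eqref{eqb}, this shows that the alternating multipliers work around the whole circle.
\end{proof}

Let $R$ be the set of all weakly cyclically reduced conjugates of the elements $r_\sigma^{\pm1}$. It is symmetrized.

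\begin{claim}
$R$ satisfies $C'(\frac1{10})$.
\end{claim}
\begin{proof}
Let $r\in R$. By Fact~\ref{normal}(2), $r$ is represented by a word $u_1\cdots u_m$ with $m\ge2$.
As $u_mu_1\notin H$, the length of $r^{u_1}=u_2\cdots u_mu_1$ is whichever of $m$ and $m-1$ is even.
So $r^{u_1}=v^h$ for some $h\in H$ and some cyclic permutation $v$ of some $r_\sigma^{\pm1}$. In particular, $|r|\ge4160$.

It thus suffices to show that pieces have length less than $404$.
Otherwise, there are distinct $r,r'\in R$ represented by words with a common beginning $u_1\cdots u_{403}$.
Write $r^{u_1}=v^h$ and $(r')^{u_1}=(v')^{h'}$ as above.
By Fact~\ref{normal}(1), the initial arcs of length $402$ of $v$ and $v'$ are parallel to $u_2\cdots u_{403}$, with first multipliers $h$ and $h'$, respectively.
So the former arc is parallel to the latter, with first multiplier $h_0=h(h')^{-1}$.
By Claim~\ref{rigid}, $v'=v^{h_0}$. Hence $(v')^{h'}=v^h$ and $r'=r$, a contradiction.
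\end{proof}

Let $N$ be the normal closure of $R$, and let $M=P/N$.
By Fact~\ref{green}, the nontrivial elements of $N$ have length greater than $\frac7{10}\cdot4160=2912$.
So the quotient map is injective on $K\cup L$, and we identify this set with its image. Clause~(A) holds by the definition of $N$.

Call a word a \emph{part} if it is parallel to an arc. Subwords and inverses of parts are parts. We shall use two observations.
\begin{enumerate}[label=(\roman*)]
\item\label{long} Every nonempty word with product in $N$ has a subword that is a part of length at least $2913$. This follows from Facts \ref{normal} and \ref{green}.
\item\label{short} If a word has a subword that is a part of length $m>2080$, then it is congruent modulo $N$ to a shorter element.
Indeed, the complementary arc shows that this part is congruent to an element of length $4160-m<m$.
\end{enumerate}

(B) Suppose that $x\in M\setminus K$ and $k,k'\in K\setminus\{\one\}$ satisfy $k^x=k'$.
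Let $u\in P$ be a shortest element whose image lies in $KxK$.
After conjugating $k$ and $k'$ within $K$, we may assume that this image is $x$.
By minimality, $u=u_1\cdots u_m$ is a nonempty word that begins and ends in $L$. Put
$$(y,v)=\begin{cases}(k,\ u),&\text{if }k\notin H;\\ (k^{u_1},\ u_2\cdots u_m),&\text{if }k\in H.\end{cases}$$
In the second case, $y\in L\setminus H$ because $H\mal L$.
So in both cases $v^{-1}yv$ is a word that represents $k^u$, and it ends in $L$.
A word for $k^u(k')^{-1}\in N$ is obtained from it by appending the letter $(k')^{-1}$ or, if $k'\in H$, by absorbing $(k')^{-1}$ into its last letter.
By \ref{long}, then, $v^{-1}yv$ contains a part of length at least $2912$.
By \ref{short} and minimality, neither $v$ nor $v^{-1}$ contains a part longer than $2080$.
So our part includes the middle letter $y$ and at least $831$ letters on each side of it.

Let $s$ consist of the first $402$ letters of $v$. Then $s^{-1}ys$ is parallel to an arc of some $r_\sigma^\eps$.
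So $s$ is parallel both to an arc of $r_\sigma^{\eps}$ and to an arc of $r_\sigma^{-\eps}$, contradicting Claim~\ref{rigid}.

(C) Suppose that $K$ and $L$ are torsion-free and that $x\in M$ has finite order $m>1$.
Let $u\in P$ be a shortest element whose image is conjugate to $x$.
Then $|u|\ge2$, and $|u|$ is even, since otherwise conjugating by the first letter would shorten $u$.
So $u^m$ is a word with product in $N$, and by \ref{long} it contains a part $s$ of length $2913$.
If $|u|>2080$, then the first $2081$ letters of $s$ form a subword of a cyclic permutation of $u$, and \ref{short} contradicts minimality.
Thus $|u|\le2080$, and the first $402$ letters of $s$ reappear in $s$ exactly $|u|$ places later.
This gives two parallel arcs of length $402$ with different locations, contradicting Claim~\ref{rigid}.
\end{proof}

Iterating the lemma along a filtration gives the successor step of our construction.

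\begin{lemma}\label{ext}
Let $\Gamma$ be a torsion-free group with a filtration $\langle H_i\mid i\le\theta\rangle$ and a rigid operation $f$.
Then there is a torsion-free group $\Gamma^+=\langle\Gamma,t\rangle$, with $t\notin\Gamma$, such that:
\begin{enumerate}
\item $\Gamma\mal\Gamma^+$;
\item $\langle H_i,t\rangle\cap\Gamma=H_i$ for all $i<\theta$;
\item for all $b\in\Gamma^+\setminus\Gamma$ and $\vec p\in\dom(f)$, there is $i<\theta$ such that $\varrho(ba,\vec p)=f(\vec p)$ for every $a\in\Gamma\setminus H_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a continuous chain of torsion-free groups $L_i=\langle H_i,t\rangle$, for $i\le\theta$, with $L_i\cap\Gamma=H_i$ and $H_i\mal L_i$.
Let $L_0=\langle t\rangle$ be infinite cyclic. At limit stages take unions, which preserves all the requirements.
Given $L_i$, apply Lemma~\ref{amal} with $(H,K,L)=(H_i,H_{i+1},L_i)$ and the restriction of $f$ to those $\vec p\in(H_i)^5$ for which $f(\vec p)\in H_i$.
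Let $L_{i+1}$ be the resulting group, with its elements outside $K\cup L$ renamed so as to avoid $\Gamma$.

Then $\Gamma^+=L_\theta$ satisfies (1) and (2).
For (3), choose $i<\theta$ with $b\in L_i$ and $p_1,\ldots,p_5,f(\vec p)\in H_i$.
Each $a\in\Gamma\setminus H_i$ lies in $H_{j+1}\setminus H_j$ for some $j\ge i$.
As $b\in L_j\setminus H_j$, the required equation holds in $L_{j+1}$.
\end{proof}

\section{A coloring of triples}\label{interlude}
Todor\v{c}evi\'c \cite{Tod87} proved that $\lambda^+\nrightarrow[\lambda^+]^2_{\lambda^+}$ for every infinite regular $\lambda$.
We need only the much easier statement for triples. We include a proof, for which we claim no originality.

\begin{lemma}\label{triples}
If $\lambda$ is an infinite regular cardinal, then $\lambda^+\nrightarrow[\lambda^+]^3_{\lambda^+}$.
\end{lemma}
\begin{proof}
Split $\{\delta<\lambda^+\mid\cf(\delta)=\lambda\}$ into pairwise disjoint stationary sets $\langle S_\xi\mid\xi<\lambda^+\rangle$ (see \cite[Theorem~8.10]{Jec03}).
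For each $\gamma<\lambda^+$, fix an injection $j_\gamma:\gamma\to\lambda$.
Given $\alpha<\beta<\gamma$, let $c(\alpha,\beta,\gamma)=\xi$ if
$$\min\{\eta\in(\beta,\gamma)\mid j_\gamma(\eta)<j_\gamma(\alpha)\}$$
exists and belongs to $S_\xi$. If there is no such $\xi$, let $c(\alpha,\beta,\gamma)=0$.

Let $A\in[\lambda^+]^{\lambda^+}$ and $\xi<\lambda^+$. Pick $\delta\in S_\xi$ with $\sup(A\cap\delta)=\delta$, and pick $\gamma\in A$ above $\delta$.
As $|A\cap\delta|=\lambda$, there is $\alpha\in A\cap\delta$ with $j_\gamma(\alpha)>j_\gamma(\delta)$.
The set $\{\eta<\delta\mid j_\gamma(\eta)\le j_\gamma(\alpha)\}$ has size less than $\lambda=\cf(\delta)$, so some $\beta\in A\cap\delta$ lies above all its members.
Then $\alpha<\beta<\gamma$ and the displayed minimum is $\delta$, so that $c(\alpha,\beta,\gamma)=\xi$.
\end{proof}

\section{The construction of the group}\label{construction}
Throughout Subsections \ref{rec} and \ref{ver}, $\kappa$ is a regular uncountable cardinal and $c$ witnesses $\kappa\nrightarrow[\kappa]^3_\kappa$.
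Our first goal is the following theorem.

\begin{theorem}\label{succ}
If $\kappa=\lambda^+$ for an infinite cardinal $\lambda$ and $\kappa\nrightarrow[\kappa]^3_\kappa$, then there is a torsion-free $4431$-Shelah group of size $\kappa$.
\end{theorem}

\subsection{The recursive construction}\label{rec}
Let $\Gamma$ be a group whose underlying set is an ordinal $\le\kappa$.

\begin{definition}
A pair $(p,q)\in\Gamma^2$ is an \emph{anchor} of $\Gamma$ if $(p,q)<_{\rm lex}(p^h,q^h)$ for every $h\in\Gamma\setminus\{\one\}$.
For $\vec p\in(\Gamma\setminus\{\one\})^5$, we set
$$f_\Gamma(\vec p)=c(p_3,p_4,p_5),$$
provided that $(p_1,p_2)$ is an anchor of $\Gamma$, $p_3<p_4<p_5$, and $c(p_3,p_4,p_5)\in\Gamma\setminus\{\one\}$.
Otherwise, $f_\Gamma(\vec p)$ is undefined.
\end{definition}

If $h\ne\one$, then $(p,q)$ and $(p^h,q^h)$ cannot both be anchors, as each would precede the other. So $f_\Gamma$ is a rigid operation on $\Gamma$.

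We define a continuous, strictly increasing chain $\langle G_\gamma\mid\gamma\le\kappa\rangle$ of torsion-free groups whose underlying sets are ordinals.
Let $G_0$ be trivial, and take unions at limits.
Given $G_\gamma$, choose a filtration $\langle H^\gamma_i\mid i\le\theta\rangle$ of it, in a way to be specified later.
Let $G_{\gamma+1}=\langle G_\gamma,t_\gamma\rangle$ be the group that Lemma~\ref{ext} provides for this filtration and $f_{G_\gamma}$,
with its new elements renamed so that the underlying set is an ordinal.

As $\kappa$ is regular and uncountable, $|G_\gamma|<\kappa$ for all $\gamma<\kappa$. So $G=G_\kappa$ is a torsion-free group with underlying set $\kappa$.
The \emph{level} of $g\in G\setminus\{\one\}$ is the unique $\gamma$ with $g\in G_{\gamma+1}\setminus G_\gamma$.
For $X\s G$, let $\Lambda(X)$ be the set of levels of the nontrivial elements of $X$. If $|X|=\kappa$, then $|\Lambda(X)|=\kappa$.

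Note also that $G_\gamma\mal G$ for every $\gamma<\kappa$, since an element outside $G_\gamma$ has some level $\beta\ge\gamma$, and $G_\beta\mal G_{\beta+1}$.

\subsection{Verification}\label{ver}
We need just one property of the filtrations.

\begin{lemma}\label{verify}
Suppose that:
\begin{itemize}
\item[$(\star)$] for every $X\in[G]^\kappa$, there is $\gamma\in\Lambda(X)$ such that $X\cap G_\gamma\nsubseteq H^\gamma_i$ for all $i<\theta$.
\end{itemize}
Then $G$ is $4431$-Shelah.
\end{lemma}
\begin{proof}
Let $X\in[G]^\kappa$. We may assume that $\one\notin X$.
Pick $\beta<\kappa$, $p_1\in X\cap G_\beta$ and $p_2\in X\setminus G_\beta$.
As $G_\beta\mal G$, an element that commutes with $p_1$ lies in $G_\beta$, and if it also commutes with $p_2$, then it is trivial.
So the pairs $(p_1^h,p_2^h)$, for $h\in G$, are pairwise distinct, and the lexicographically least of them is an anchor of $G$.
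It suffices to prove the conclusion for a conjugate of $X$, so we may assume that $(p_1,p_2)$ itself is an anchor of $G$.
It is then an anchor of every $G_\gamma$ that contains $p_1$ and $p_2$.

Let $g\in G\setminus\{\one\}$. Pick $p_3<p_4<p_5$ in $X$ with $c(p_3,p_4,p_5)=g$, and pick $\delta<\kappa$ with $p_1,\ldots,p_5,g\in G_\delta$.
Applying $(\star)$ to $X\setminus G_\delta$, we find $b\in X$ of some level $\gamma\ge\delta$ such that $X\cap G_\gamma\nsubseteq H^\gamma_i$ for all $i<\theta$.
Since $f_{G_\gamma}(\vec p)=g$, Lemma~\ref{ext}(3) gives $i<\theta$ such that $\varrho(ba,\vec p)=g$ for every $a\in G_\gamma\setminus H_i^\gamma$.
One such $a$ belongs to $X$, and so $g\in X^{4430}$.

Thus $X^{4430}\supseteq G\setminus\{\one\}$. It follows that $X^{4431}\supseteq G\setminus\{x\}$ for each $x\in X$, and hence $X^{4431}=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{succ}]
Let $\theta=\lambda$. At stage $\gamma$, enumerate $G_\gamma$ as $\{g_j\mid j<\lambda\}$, allowing repetitions,
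and let $H^\gamma_i$ be the subgroup generated by $\{g_j\mid j<i\}$.

We claim that $|\Lambda(S)|<\lambda$ for every $S\le G$ that has fewer than $\lambda$ generators.
If $\lambda$ is uncountable, then even $|S|<\lambda$.
If $\lambda=\aleph_0$, we argue by induction on the least $\beta$ with $S\le G_\beta$.
Unless $S$ is trivial, $\beta$ is a successor $\gamma+1$, and $S\le\langle H^\gamma_i,t_\gamma\rangle$ for some $i<\omega$.
By Lemma~\ref{ext}(2), $\Lambda(S)\s\Lambda(H^\gamma_i)\cup\{\gamma\}$.
This set is finite by the induction hypothesis, as $H^\gamma_i$ is a finitely generated subgroup of $G_\gamma$.

Now, given $X\in[G]^\kappa$, pick $\gamma\in\Lambda(X)$ with $|\Lambda(X)\cap\gamma|=\lambda$.
For each $i<\lambda$, we have $|\Lambda(H_i^\gamma)|<\lambda=|\Lambda(X\cap G_\gamma)|$. So $(\star)$ holds, and Lemma~\ref{verify} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
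Combine Theorem~\ref{succ} with Lemma~\ref{triples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
The first assertion is Theorem~\ref{succ}.
The second follows, since $\aleph_{\omega+1}\nrightarrow[\aleph_{\omega+1}]^2_{\aleph_{\omega+1}}$ is a theorem of $\zfc$,
by work of Todor\v{c}evi\'c and Shelah \cite{Tod87,She94} (see the survey \cite{Eis10}).
\end{proof}

\subsection{Limit cardinals}\label{limit}
Let $\theta<\kappa$ be infinite regular cardinals. A map $e:[\kappa]^2\to\theta$ is \emph{subadditive} if, whenever $\alpha<\beta<\gamma<\kappa$,
$$e(\alpha,\gamma)\le\max\{e(\alpha,\beta),e(\beta,\gamma)\}\quad\text{and}\quad e(\alpha,\beta)\le\max\{e(\alpha,\gamma),e(\beta,\gamma)\}.$$
It is \emph{unbounded} if its values on $[A]^2$ are cofinal in $\theta$ for every $A\in[\kappa]^\kappa$.

\begin{theorem}\label{general}
Suppose that $\theta<\kappa$ are infinite regular cardinals, $\kappa\nrightarrow[\kappa]^3_\kappa$, and $e:[\kappa]^2\to\theta$ is subadditive and unbounded.
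Then there is a torsion-free $4431$-Shelah group of size $\kappa$.
\end{theorem}
\begin{proof}
For $\gamma<\kappa$ and $i\le\theta$, put $D^\gamma_i=\{\alpha<\gamma\mid e(\alpha,\gamma)<i\}$.
By subadditivity, $D^\gamma_i\cap\beta=D^\beta_i$ for every $\beta\in D^\gamma_i$.
Carry out the construction of Subsection~\ref{rec}, letting $H^\gamma_i$ be generated by $\{t_\alpha\mid\alpha\in D^\gamma_i\}$.

We show by induction on $\gamma$ that $\Lambda(H^\gamma_i)\s D^\gamma_i$.
Write a nontrivial $g\in H^\gamma_i$ in terms of the given generators, and let $\beta\in D^\gamma_i$ be the largest index used.
Then $g\in\langle H^\beta_i,t_\beta\rangle$.
By Lemma~\ref{ext}(2), either $g$ has level $\beta$, or $g\in H^\beta_i$, in which case its level is in $D^\beta_i\s D^\gamma_i$.

Suppose that $X$ is a counterexample to $(\star)$.
Then for every $\gamma\in\Lambda(X)$ there is $i<\theta$ with $\Lambda(X)\cap\gamma\s D^\gamma_i$.
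A single $i$ works for all $\gamma$ in some $A\in[\Lambda(X)]^\kappa$, and then $e$ is bounded by $i$ on $[A]^2$, a contradiction.
So Lemma~\ref{verify} applies.
\end{proof}

\begin{remark}
The general criterion of Po\'or and Rinot (Theorem~5.1 in the May 2023 preprint of \cite{PR25}) assumes a subadditive map $e$ and colorings of pairs that,
on every set of size $\kappa$, attain prescribed colors at pairs where $e$ is large.
This implies that $\kappa\nrightarrow[\kappa]^2_\kappa$ and that $e$ is unbounded, so their criterion follows from Theorem~\ref{general}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmc}]
By Theorem~\ref{thma}, we may assume that $\kappa>\aleph_1$.
Then $\square(\kappa)$ implies $\kappa\nrightarrow[\kappa]^2_\kappa$, as a special case of \cite[Theorem~A$'$]{RZ23}.
It also yields a subadditive unbounded map $e:[\kappa]^2\to\omega$, by \cite[Theorem~A]{LR23}.
Now apply Theorem~\ref{general}.
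\end{proof}

\end{document}
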